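\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm, a4paper]{geometry}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\pv}{\mathrm{p.v.}\!}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Large global solutions for NLS, a short proof]{Large global solutions for nonlinear Schr\"odinger equations, a short proof in the energy-supercritical cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 35Q55}
\keywords{Nonlinear Schr\"odinger equation, outgoing waves, global existence, scattering}

\begin{abstract}\noindent
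We consider the equation
$$
i\partial_tu+\Delta u=\mu|u|^pu,\quad (t,x)\in\R^{d+1},
$$
with $d=3,4,5$, $\mu=\pm1$ and $p\ge\frac4d$. Beceanu, Deng, Soffer and Wu obtained global scattering solutions from radial outgoing data which, away from the origin, are small only in a Sobolev norm below the critical one. We give a short, self-contained proof of their theorem, which allows somewhat rougher data. Up to a smoothing operator, their outgoing component is the projection onto positive frequencies on the line, so the free wave can be replaced by an explicit one-dimensional wave. The compactly supported data in their theorem turn out to be small in the critical space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{NLS}
\left\{\aligned
&i\partial_tu+\Delta u=\mu|u|^pu,\\
&u(0,x)=u_0(x),
\endaligned\right.
\end{equation}
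for $u:\R\times\R^d\to\C$, with either sign $\mu=\pm1$. The scaling $u\mapsto\lambda^{2/p}u(\lambda^2t,\lambda x)$ preserves both the equation and the $\dot H^{s_c}$ norm of the data, where
$$
s_c=\frac d2-\frac2p.
$$
The problem is called energy-supercritical when $s_c>1$.

The global theory for small data in $H^{s_c}$ goes back to Cazenave and Weissler \cite{CW}. For large data and $s_c>1$, the conservation laws do not control the critical norm. A series of conditional results, among them those of Kenig and Merle \cite{KM} and Killip and Visan \cite{KV}, deduce scattering from an assumed bound on that norm. Some condition is needed, because even the defocusing equation can have smooth solutions that blow up \cite{MRRS}.

One can instead impose a condition on the data alone. Beceanu and Soffer \cite{BS} did this for supercritical wave equations by taking outgoing data. For \eqref{NLS}, Beceanu, Deng, Soffer and Wu \cite{II} split a radial function as $f=f_++f_-$, into modified outgoing and incoming components, and treated defocusing energy-subcritical problems. Bai, Shen and Wu \cite{BSW} used the same linear theory in the energy-critical case. The principal result of \cite{III}, Theorem 1.1 there, covers all $p\ge\frac4d$ and both signs. Its proof rests on the phase-space analysis of \cite{II}, on further oscillatory integral estimates for compactly supported data, and on the improved Strichartz estimates for radial functions (see \cite{GW}).

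We prove that theorem without these tools. The components $f_\pm$ are exactly those of \cite{III}; see Definition \ref{def:pm}. Put
$$
s_*=\max\Big\{\frac12-\frac3{(d+1)p},\ s_c-\frac{d-1}{d+1}\Big\},\qquad
\|g\|_{\hat W^{\sigma,1}}=\|\langle\xi\rangle^\sigma\hat g\|_{L^1},
$$
and
$$
Z=L_t^{(d+1)p}L_x^{\frac{(d+1)p}2},\qquad S=L_t^{\frac{2(d+1)}d}L_x^{\frac{2(d+1)}{d-1}}.
$$
A solution always means a solution of the Duhamel integral equation.

\begin{thm}\label{thm:main}
Let $d=3,4,5$, $p\ge\frac4d$, $\mu=\pm1$, $s_*<s\le s_c$ and $\sigma\ge s_c-\frac{d-1}2$. There is $\delta_0>0$ with the following property. Let $f$ and $g$ be radial, with
\begin{gather}
\|\chi_{\le1}f\|_{\dot H^{s_c}}+\|\chi_{\ge1}f\|_{H^s}\le\delta_0,\label{f-cond}\\
\operatorname{supp}g\subset\{|x|\le1\},\qquad \|g\|_{\hat W^{\sigma,1}}\le\delta_0.\label{g-cond}
\end{gather}
Then \eqref{NLS} with $u_0=f_\pm+g$ has a unique solution on $\R^\pm$ such that
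$$
u\in C(\R^\pm;H^s)\cap Z,\qquad u-e^{it\Delta}u_0\in C(\R^\pm;H^{s_c})\cap S.
$$
Furthermore, for some $u_{0\pm}\in u_0+H^{s_c}\subset H^s$,
$$
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_{0\pm}\|_{H^{s_c}}=0.
$$
\end{thm}

\begin{remark}
Theorem 1.1 of \cite{III} assumes \eqref{f-cond} and \eqref{g-cond} with $s=s_1$ and $\sigma=s_2$, where $\varepsilon_0>0$ is small and
\begin{align*}
s_1&=\max\Big\{\frac{s_c}d-\varepsilon_0,\ s_c-\frac{4d-1}{4d-2}+\frac2d+\varepsilon_0\Big\},\\
s_2&=\max\Big\{-\varepsilon_0,\ s_c-\frac{d-2}{2(d-1)}-\frac{d-1}{2d-1}+\varepsilon_0\Big\}.
\end{align*}
It concludes that $u$ is global and continuous in $H^{s_1}+\hat W^{s_2,1}$, and that it scatters in the $\dot H^{s_c}$ norm to a state in that sum space.

Theorem \ref{thm:main} contains this statement for every $0<\varepsilon_0<\frac1{48}$. Indeed, $s_2>s_c-1\ge s_c-\frac{d-1}2$ and $s_1<s_c$. For $d=3,4,5$ the number $\frac{4d-1}{4d-2}-\frac2d$ equals $\frac{13}{30},\frac47,\frac{59}{90}$, while $\frac{d-1}{d+1}$ equals $\frac12,\frac35,\frac23$. Hence $s_1>s_c-\frac{d-1}{d+1}$. If $p\ge4$, the right side is at least $\frac12$, so it equals $s_*$. If $p\le4$, then
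$$
\frac{s_c}d-\Big(\frac12-\frac3{(d+1)p}\Big)=\frac{d-2}{d(d+1)p}\ge\frac1{48}.
$$
In both cases $s_1>s_*$. The other theorem of \cite{III}, on data with many bubbles, is an independent result and is not considered here.
\end{remark}

Three observations make the proof short. Let $m=\frac{d-1}2$ and $r=|x|$.

The first is that the outgoing operator has an elementary kernel. If $h$ is supported in $r\ge1$, then modulo $H^3$ its outgoing component is $\zeta r^{-m}\Pi(r^mh)$. Here $\zeta$ cuts out the origin and $\Pi$ is the projection onto positive frequencies on the line.

The second is that the $d$-dimensional flow of this function never has to be analyzed. We use instead
$$
v=\zeta\,r^{-m}e^{it\partial_r^2}\Pi(r^mh).
$$
At frequency $N$ this wave lives in $r\gtrsim1+Nt$, and it solves the free equation up to a multiple of $r^{-2}v$ and negligible terms. The error therefore gains $\int_0^\infty(1+Nt)^{-2}dt=N^{-1}$ in $L^1_tL^2_x$. The same integral and the Strichartz estimate on the line give $v$ a gain of $\frac{d-1}{d+1}$ derivatives, in a norm for which $|u|^pv\in L^1_tL^2_x$ whenever $u\in Z$. This takes the place of the radial Strichartz estimates.

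The third is that \eqref{g-cond} makes $g$ small in $H^{s_c}$. So $g$ needs no estimates of its own.

Several ideas come from earlier work. Radial Riesz projections were used to separate incoming from outgoing waves by Tao \cite{Tao}. Related projections were written as principal value integrals in \cite{KTV,KVZ}. The region $r\gtrsim1+Nt$, the subtraction of a rough wave from $u$, and the $L^2$ boundedness of the outgoing operator are from \cite{II,III}. Integrating the error of an approximate flow in $L^1_tL^2_x$ is Cook's method \cite{Cook}. Lemma \ref{lem:chain} is a pointwise form of the fractional chain rule of Christ and Weinstein \cite{ChW}, proved with Meyer's telescoping series \cite{Meyer} and Peetre's maximal estimate \cite{Peetre}; compare \cite[Chapter 2]{Taylor}. The contraction in a weak metric is due to Kato \cite{Kato}.

\textbf{Organization of the paper.} Section 2 collects notation, standard tools and the definition of $f_\pm$. Section 3 treats the outgoing flow, and Section 4 the compactly supported data. Theorem \ref{thm:main} is proved in Section 5.

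\section{Preliminary}

\subsection{Notations}
Implicit constants may depend on $d,p,s,\sigma$, but not on $\delta_0$. We take $\hat h(\xi)=\int e^{-2\pi ix\cdot\xi}h(x)\,dx$, and we identify a radial function with its profile. Throughout,
$$
m=\frac{d-1}2,\qquad q=(d+1)p,\qquad \gamma=\frac{d-1}{d+1},\qquad G(z)=\mu|z|^pz.
$$
Since $p\ge\frac4d$ and $p+\frac2p\ge2\sqrt2>\frac d2$, we have
\begin{equation}\label{indices}
0\le s_c<\min\{p,\tfrac52\},\qquad -1<s_*<s_c.
\end{equation}

Fix a smooth radial $\chi$ with values in $[0,1]$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge\frac{11}{10}$. Let $\chi_{\le a}=\chi(\cdot/a)$ and $\chi_{\ge a}=1-\chi_{\le a}$. The multiplier $P_{\le N}$ has symbol $\chi_{\le N}$, and $P_{\ge1}=1-P_{\le1}$. The letters $M,N$ run over $1,2,4,\dots$. We set $P_1=P_{\le1}$, and for $N\ge2$ we let $P_N$ have symbol $\varphi(\xi/N)$, where $\varphi=\chi_{\le1}-\chi_{\le1/2}$. The same notation is used on the line, where we also have the Riesz projection
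$$
\Pi W(r)=\int_0^\infty e^{2\pi ir\xi}\hat W(\xi)\,d\xi=\frac12W(r)+\frac i{2\pi}\,\pv\int\frac{W(r')}{r-r'}\,dr'.
$$

Space-time norms are taken over $t\ge0$. Besides $Z=L^q_tL^{q/2}_x$ and $S$, we use
$$
V=L_t^{\frac{d+1}d}L_x^{\frac{2(d+1)}{d-3}}\qquad(V=L^{4/3}_tL^\infty_x\text{ if }d=3).
$$
For a space-time norm $B$, its version with $s_c$ derivatives is
$$
\|h\|_{B_c}=\Big(\sum_NN^{2s_c}\|P_Nh\|_B^2\Big)^{\frac12}\ \text{ if }s_c>0,\qquad \|h\|_{B_c}=\|h\|_B\ \text{ if }s_c=0.
$$

\subsection{Basic lemmas}
We use Bernstein's inequalities freely, as well as the following classical facts \cite{Stein}.
\begin{itemize}
\item The Hardy--Littlewood maximal operator $\cM$ is bounded on $L^\nu$ for $1<\nu\le\infty$.
\item (Littlewood--Paley) $\|h\|_{L^\nu}^2\lesssim\sum_N\|P_Nh\|_{L^\nu}^2$ for $2\le\nu<\infty$.
\item (Hilbert's inequality) The kernel $(r+r')^{-1}$ defines a bounded operator on $L^2(0,\infty)$.
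\end{itemize}
We also note that any $H\in H^{-1}(\R)$ supported in $[1,\infty)$ can be written as
\begin{equation}\label{H-1}
H=H_0+\partial_rH_1,\qquad \operatorname{supp}H_j\subset[\tfrac34,\infty),\qquad \|H_j\|_{L^2}\lesssim\|H\|_{H^{-1}}.
\end{equation}
To see this, take such a decomposition without the support condition and multiply it by a cutoff equal to $1$ near $[1,\infty)$.

To pass from the line to $\R^d$, let $\zeta=\chi_{\ge1/4}$ and
$$
\Lambda W(x)=\zeta(|x|)\,|x|^{-m}W(|x|).
$$

\begin{lem}\label{lem:lift}
For integers $k\ge0$ and $2\le\nu\le\infty$,
\begin{equation}\label{lift}
\|\nabla^k\Lambda W\|_{L^\nu(\R^d)}\lesssim\sum_{j\le k}\big\|r^{-(d-1)(\frac12-\frac1\nu)}\partial_r^jW\big\|_{L^\nu(\frac14,\infty)}.
\end{equation}
For every real $\beta$, $\Lambda$ is bounded from $H^\beta(\R)$ to $H^\beta(\R^d)$. If $h$ is radial and supported in $|x|\ge1$, then $\|r^mh\|_{H^\beta(\R)}\lesssim\|h\|_{H^\beta(\R^d)}$, where $r^mh$ is extended by zero to $r<0$.
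\end{lem}

\begin{proof}
The Leibniz rule and polar coordinates give \eqref{lift}. They also show that $\Lambda$ and its adjoint
$$
\Lambda^*h(r)=\mathbf 1_{r>0}\,\zeta(r)r^m\int_{\mathbb S^{d-1}}h(r\eta)\,d\eta
$$
are bounded between the spaces $H^k$ for integers $k\ge0$. Duality and interpolation extend this to all real orders. For $h$ as in the statement, $r^mh$ is a constant multiple of $\Lambda^*h$.
\end{proof}

The derivatives of our solution lie in a sum of two spaces, and $s_c$ may exceed $1$. A pointwise chain rule deals with both points at once.

\begin{lem}\label{lem:chain}
Let $a\in(0,p)$ be a noninteger, and let $u\in L^\nu(\R^d)$ with $1<\nu<\infty$. Put $u_M=P_{\le M}u$, $u_{1/2}=0$ and $G_M=G(u_M)-G(u_{M/2})$. Then
$$
|G_M|\lesssim(\cM u)^p\,\cM P_Mu,\qquad |P_NG_M|\lesssim\Big(\frac MN\Big)^a(\cM u)^p\,\cM P_Mu\quad\text{for }N>M.
$$
\end{lem}

\begin{proof}
Fix $x$, and let $A=\cM u(x)$ and $B=\cM P_Mu(x)$. We may assume that both are finite and nonzero. For $0\le\tau\le1$ set
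$$
U_\tau(y)=A^{-1}(u_{M/2}+\tau P_Mu)(x+y/M),\qquad W(y)=B^{-1}(P_Mu)(x+y/M).
$$
Since $P_M=P_{\le2M}P_M$, these are convolutions of $A^{-1}u(x+\cdot/M)$ and $B^{-1}P_Mu(x+\cdot/M)$ with functions from a fixed bounded subset of the Schwartz class. For any $h$,
$$
\int\langle y-z\rangle^{-d-1}|h(x+z/M)|\,dz\lesssim\langle y\rangle^{d+1}\cM h(x).
$$
Hence $U_\tau$, $W$ and each of their derivatives are $O(\langle y\rangle^{d+1})$.

The real differential $DG$ is homogeneous of degree $p$, so
$$
G_M(x+y/M)=A^pB\,\Psi(y),\qquad \Psi=\int_0^1DG(U_\tau)W\,d\tau.
$$
Also $DG$ is smooth away from $0$ and $a<p$. Thus its H\"older norm $C^a$ on $\{|z|\le R\}$ is $O(R^p)$ for $R\ge1$. It follows that $\|\Psi\|_{C^a(|y|\le R)}\lesssim R^C$ for some $C=C(d,p,a)$. In particular $|\Psi(0)|\lesssim1$, which is the first bound. Moreover $\Psi$ differs from its Taylor polynomial of degree $\lfloor a\rfloor$ at $0$ by $O(|y|^a\langle y\rangle^C)$. All moments of $\check\varphi$ vanish, so for $N>M$,
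$$
|P_NG_M(x)|=A^pB\,\Big|\int\check\varphi(z)\Psi(-Mz/N)\,dz\Big|\lesssim A^pB\Big(\frac MN\Big)^a.\qedhere
$$
\end{proof}

\subsection{Linear Schr\"odinger operator}
Write
$$
\cD h(t)=-i\int_0^te^{i(t-\tau)\Delta}h(\tau)\,d\tau.
$$
Call $(q_1,r_1)$ admissible on $\R^n$ if $2<q_1\le\infty$, $2\le r_1\le\infty$ and $\frac2{q_1}+\frac n{r_1}=\frac n2$. The exponents of $S$ are admissible on $\R^d$.

\begin{lem}[Strichartz estimates, {\cite[Section 2.3]{Caz}}]\label{lem:str}
Let $n\ge1$, and let $(q_1,r_1)$ and $(q_2,r_2)$ be admissible on $\R^n$. Then
$$
\|e^{it\Delta}\phi+\cD h\|_{L^{q_1}_tL^{r_1}_x}\lesssim\|\phi\|_{L^2}+\|h\|_{L^{q_2'}_tL^{r_2'}_x}.
$$
When the right side is finite, $t\mapsto e^{-it\Delta}\cD h(t)$ is continuous in $L^2$ and has a limit in $L^2$ as $t\to\infty$.
\end{lem}

\subsection{Incoming/outgoing operators}
We recall Definitions 2.11 and 6.1 of \cite{III}. Let $\omega=|\mathbb S^{d-2}|$ and
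$$
J(r)=\int_0^{\frac\pi2}e^{2\pi ir\sin\theta}\cos^{d-2}\theta\,d\theta,\qquad
K(r)=\chi_{\ge1}(r)\Big[-\frac1{2\pi ir}-\frac{d-3}{(2\pi ir)^3}\Big].
$$

\begin{definition}\label{def:pm}
For a radial Schwartz function $h$, let $\phi=|x|^{m-2}h$ and
\begin{equation}\label{def-out}
h_{out}(r)=\omega\,r^{2-m}\int_0^\infty\big(J(\rho r)-K(\rho r)\big)\hat\phi(\rho)\rho^{d-1}\,d\rho.
\end{equation}
Define $h_{in}$ in the same way with $J(-\rho r)+K(\rho r)$. For a radial Schwartz function $f$, let $f_1=\chi_{\ge1}f$ and
$$
f_\pm=\tfrac12\chi_{\le1}f+\tfrac12P_{\le1}f_1+(P_{\ge1}f_1)_{out/in}.
$$
For rougher $f$, the components are defined by continuity (see \eqref{fplus} below).
\end{definition}

The constant $\omega$, which is suppressed in \cite{III}, makes $h=h_{in}+h_{out}$. In \cite{II} the function $K$ has the cutoff $\chi_{\ge2}$ and the opposite sign in its last term; our proof applies to that choice as well. Since $\overline{J(r)}=J(-r)$ and $\overline K=-K$,
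\begin{equation}\label{conj}
f_-=\overline{(\bar f\,)_+}.
\end{equation}

\begin{remark}\label{rem:def}
If $h(0)\ne0$, the integral \eqref{def-out} need not converge absolutely. Read as a distribution in $r>0$, it depends continuously on $h\in L^2$. Indeed, for $\vartheta\in C_c^\infty(0,\infty)$ and large $\rho$,
$$
\int\vartheta(r)J(\rho r)\,dr=\int_0^1\check\vartheta(\rho\tau)(1-\tau^2)^{\frac{d-3}2}d\tau=\int\frac{i\vartheta(r)}{2\pi\rho r}\,dr+O(\rho^{-3}).
$$
So $\int\vartheta(r)(J-K)(\rho r)\,dr=O(\langle\rho\rangle^{-3})$. The claim follows from Cauchy--Schwarz and Hardy's inequality $\||\xi|^{m-2}\hat\phi\|_{L^2}\lesssim\|h\|_{L^2}$. It is therefore enough to compute $h_{out}$ for $h$ vanishing near the origin.
\end{remark}

\section{Estimates on the outgoing linear flow}

The goal of this section is the following decomposition.

\begin{prop}\label{prop:out}
Let $s_*<s\le s_c$, and let $f$ be radial and satisfy \eqref{f-cond}. Then $f_+\in H^s$, and for $t\ge0$,
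$$
e^{it\Delta}f_+=v+e^{it\Delta}\psi_0-\cD\cE,
$$
where
$$
\|v\|_Z+\|v\|_{V_c}+\|\psi_0\|_{H^{s_c}}+\|\cE\|_{L^1_tH^{s_c}_x}\lesssim\delta_0.
$$
\end{prop}

\subsection{Reduction to the Riesz projection}
We first write $h_{out}$ as a superposition of dilates of $h$.

\begin{lem}\label{lem:kernel}
There is a function $b$ such that $b(y)-\frac i{2\pi(1-y)}$ is smooth on $[0,\infty)$,
$$
|b^{(l)}(y)|\lesssim_l y^{-4-l}\qquad(y\ge2,\ l\ge0),
$$
and, for every radial Schwartz function $h$ vanishing near the origin,
\begin{equation}\label{kernel}
h_{out}(x)=\frac12h(x)+\pv\int_0^\infty b(y)\,y^mh(yx)\,dy.
\end{equation}
\end{lem}

\begin{proof}
Here $\phi=|x|^{m-2}h$ is a Schwartz function. In polar coordinates with $\xi_1=\rho\sin\theta$,
$$
\omega\int_0^\infty J(\rho r)\hat\phi(\rho)\rho^{d-1}d\rho=\int_{\xi_1>0}e^{2\pi ir\xi_1}\hat\phi(\xi)\,d\xi.
$$
The right side is the Riesz projection of the even function $r\mapsto\phi(r,0,\dots,0)$. It therefore equals
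$$
\frac12\phi(r)+\frac i\pi\,\pv\int_0^\infty\frac{\phi(ry)}{1-y^2}\,dy.
$$

Let $\hat K$ be the Fourier transform of $K(|\xi|)$ on $\R^d$. Because $|\partial^\alpha_\xi K(|\xi|)|\lesssim\langle\xi\rangle^{-1-|\alpha|}$, the function $\hat K$ and all its derivatives decay rapidly at infinity. Next, $K(|\xi|)$ is the sum of $\frac i{2\pi|\xi|}$, a multiple of $(d-3)|\xi|^{-3}$, and an integrable function of compact support. For $0<k<d$ the Fourier transform of $|\xi|^{-k}$ is
$$
\pi^{k-\frac d2}\,\frac{\Gamma(\frac{d-k}2)}{\Gamma(\frac k2)}\,|y|^{k-d},
$$
and for $k=1$ the constant is $2/\omega$. Hence $\hat K$ is locally integrable and
$$
\omega y^{d-1}\hat K(y)=\frac i\pi+y^2\kappa(y),\qquad \kappa\in C^\infty([0,\infty)).
$$
By Parseval's identity,
$$
\omega\int_0^\infty K(\rho r)\hat\phi(\rho)\rho^{d-1}d\rho=\omega\int_0^\infty\hat K(y)\phi(ry)y^{d-1}dy.
$$

Subtract this from the contribution of $J$ and multiply by $r^{2-m}$. We obtain \eqref{kernel} with
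$$
b(y)=y^{-2}\Big[\frac i{\pi(1-y^2)}-\omega y^{d-1}\hat K(y)\Big]=\frac i{\pi(1-y^2)}-\kappa(y).
$$
The first expression gives the decay of $b$, and the second gives its smoothness.
\end{proof}

\begin{lem}\label{lem:smoothing}
Let $h$ be a radial Schwartz function. Then $\|h_{out}\|_{H^3}\lesssim\|h\|_{H^3}$. If $h$ is supported in $|x|\ge1$, then also
\begin{equation}\label{smoothing}
\|h_{out}-\Lambda\Pi(r^mh)\|_{H^3}\lesssim\|h\|_{H^{-1}}.
\end{equation}
\end{lem}

\begin{proof}
For $0\le j\le3$ and any Schwartz function $h$, radial or not, let $T_jh$ be the right side of \eqref{kernel} with $y^m$ replaced by $y^{m+j}$. The function $b_j(y)=y^jb(y)-\frac i{2\pi(1-y)}$ is smooth on $[0,\infty)$, and $|b_j^{(l)}(y)|\lesssim(1+y)^{-1-l}$. Fix $\eta\in\mathbb S^{d-1}$ and put $H(r)=\mathbf 1_{r>0}\,r^mh(r\eta)$. Then
\begin{equation}\label{ray}
r^mT_jh(r\eta)=\Pi H(r)+\int_0^\infty r^{-1}b_j(r'/r)H(r')\,dr'.
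\end{equation}
The last kernel is $O((r+r')^{-1})$. By Hilbert's inequality and integration in $\eta$, each $T_j$ is bounded on $L^2(\R^d)$. In view of Remark \ref{rem:def}, $h_{out}=T_0h$ for all radial Schwartz $h$.

Since $\|y^mh(y\,\cdot)\|_{H^3}\lesssim y^{-1/2}\langle y\rangle^3\|h\|_{H^3}$, the principal value defining $T_0h$ converges in $H^3$. Thus $\partial^\alpha T_0h=T_{|\alpha|}\partial^\alpha h$ for $|\alpha|\le3$, and the first claim follows.

Now let $h$ be radial and supported in $|x|\ge1$, so that $H=r^mh$. Use \eqref{ray} for $\zeta h_{out}$ and \eqref{kernel} for $(1-\zeta)h_{out}$. This gives
\begin{gather*}
(h_{out}-\Lambda\Pi H)(x)=\int Q(|x|,r')H(r')\,dr',\\
Q(r,r')=r^{-m-1}\big[\zeta(r)b_0(r'/r)+(1-\zeta(r))b(r'/r)\big].
\end{gather*}
Let $r'\ge\frac34$, $k\le3$ and $l\le1$. On the support of $\zeta$ we have $r\ge\frac14$, and on the support of $1-\zeta$ we have $r'\ge2r$. In these two regions, respectively,
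$$
\big|\partial_r^k\partial_{r'}^l\big(r^{-1}b_0(r'/r)\big)\big|\lesssim\frac{r^{-k}}{(r+r')^{1+l}},\qquad
\big|\partial_r^k\partial_{r'}^l\big(r^{-1}b(r'/r)\big)\big|\lesssim\frac{r^{3-k}}{(r')^{4+l}}.
$$
Consequently
$$
|\nabla_x^k\partial_{r'}^lQ(|x|,r')|\lesssim|x|^{-m}(|x|+r')^{-1}\qquad(x\ne0).
$$
Decompose $H$ as in \eqref{H-1}, integrate by parts in the term $\partial_rH_1$, and apply Hilbert's inequality. The left side of \eqref{smoothing} is then $O(\|H\|_{H^{-1}(\R)})$, and Lemma \ref{lem:lift} finishes the proof.
\end{proof}

Let $f_1=\chi_{\ge1}f$ and $F=r^mf_1$. Definition \ref{def:pm} can be rearranged as
\begin{equation}\label{fplus}
f_+=\Lambda\Pi P_{\ge1}F+\psi_0,\qquad \psi_0=\tfrac12\chi_{\le1}f+\mathcal Rf_1,
\end{equation}
where
$$
\mathcal Rf_1=\tfrac12P_{\le1}f_1-(P_{\le1}f_1)_{out}+\big[(f_1)_{out}-\Lambda\Pi F\big]+\Lambda\Pi P_{\le1}F.
$$
Lemmas \ref{lem:lift} and \ref{lem:smoothing} give $\|\mathcal Rf_1\|_{H^3}\lesssim\|f_1\|_{H^{-1}}$. So \eqref{fplus} extends by continuity to every radial $f$ satisfying \eqref{f-cond}, and $f_+\in H^s$. By the H\"older and Sobolev inequalities, $\|\chi_{\le1}f\|_{L^2}\lesssim\|\chi_{\le1}f\|_{\dot H^{s_c}}$. Therefore
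\begin{equation}\label{data}
\|\psi_0\|_{H^{s_c}(\R^d)}+\|F\|_{H^s(\R)}\lesssim\delta_0,\qquad \operatorname{supp}F\subset[1,\infty).
\end{equation}

\subsection{The one-dimensional wave}
For $N\ge2$ define
$$
w_N(t)=e^{it\partial_r^2}\Pi P_NF,\qquad v_N=\Lambda w_N,\qquad \cE_N=(i\partial_t+\Delta)v_N.
$$
Then $\|w_N(t)\|_{L^2}\lesssim\delta_0N^{-s}$. The wave $w_N$ moves to the right with speed comparable to $N$.

\begin{lem}\label{lem:right}
For $t\ge0$, $0\le r\le\frac12(1+Nt)$ and $0\le j\le4$,
$$
|\partial_r^jw_N(t,r)|\lesssim\delta_0N^{-10}(1+Nt)^{-10}.
$$
\end{lem}

\begin{proof}
The value $w_N(t,r)$ is the pairing of $F$, in the variable $r'$, with
$$
k_N(t,r-r')=N\int_0^\infty e^{2\pi i\Theta(\xi)}\varphi(\xi)\,d\xi,\qquad \Theta(\xi)=N(r-r')\xi-2\pi N^2t\xi^2.
$$
In this integral $\xi\ge\frac12$. So for $r'\ge\frac34$,
$$
-\Theta'(\xi)=N(r'-r+4\pi Nt\xi)\ge\tfrac13N(r'+Nt).
$$
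Also $|\Theta''|\lesssim|\Theta'|$ and $\Theta'''=0$. Repeated integration by parts bounds the derivatives of $k_N$ in $r,r'$ of order at most $5$ by $CN^6(N(r'+Nt))^{-20}$. Now apply \eqref{H-1} to $F$ and use Cauchy--Schwarz.
\end{proof}

\begin{lem}\label{lem:vN}
For $k=0,1,2,3$,
\begin{align}
\|v_N\|_Z&\lesssim\delta_0N^{\frac12-\frac3q-s},\label{vZ}\\
\|\nabla^kv_N\|_V&\lesssim\delta_0N^{k-\gamma-s},\label{vV}\\
\|\cE_N\|_{L^1_tH^k_x}&\lesssim\delta_0N^{k-1-s}.\label{vE}
\end{align}
\end{lem}

\begin{proof}
Split the half-line at $r=\frac12(1+Nt)$. For $\alpha\ge0$, $2\le\nu\le\infty$ and $j\le3$, Lemma \ref{lem:right} and Bernstein's inequality give
\begin{equation}\label{weight}
\|r^{-\alpha}\partial_r^jw_N(t)\|_{L^\nu(\frac14,\infty)}\lesssim\frac{N^j\|w_N(t)\|_{L^\nu(\R)}}{(1+Nt)^\alpha}+\frac{\delta_0N^{-10}}{(1+Nt)^9}.
\end{equation}
The last term is $O(\delta_0N^{-10})$ in every Lebesgue norm in time. This is acceptable in all three estimates, so we omit it below.

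For \eqref{vZ}, use \eqref{lift} and \eqref{weight} with $\nu=\frac q2$ and $\alpha=(d-1)(\frac12-\frac2q)$. Since $q\ge4+\frac4d$, we have $\alpha q\ge\frac{2(d-1)}d>1$. By Bernstein's inequality on the line,
$$
\|v_N\|_Z\lesssim\|(1+Nt)^{-\alpha}\|_{L^q_t}\,\delta_0N^{\frac12-\frac2q-s}\lesssim\delta_0N^{\frac12-\frac3q-s}.
$$

For \eqref{vV}, take $\nu=\frac{2(d+1)}{d-3}$, so that $\alpha=(d-1)(\frac12-\frac1\nu)=2\gamma$. The pair $(d+1,\nu)$ is admissible on $\R$, and $\frac d{d+1}=\gamma+\frac1{d+1}$. By H\"older's inequality in time and Lemma \ref{lem:str},
$$
\|\nabla^kv_N\|_V\lesssim N^k\Big(\int_0^\infty\frac{dt}{(1+Nt)^2}\Big)^\gamma\|w_N\|_{L^{d+1}_tL^\nu_r}\lesssim\delta_0N^{k-\gamma-s}.
$$

For \eqref{vE}, the identity $\Delta(r^{-m}W)=r^{-m}\big(W''-m(m-1)r^{-2}W\big)$ gives
$$
\cE_N=r^{-m}(2\zeta'\partial_rw_N+\zeta''w_N)-m(m-1)\Lambda(r^{-2}w_N).
$$
The first part is supported in $\frac14\le r\le\frac12$, where Lemma \ref{lem:right} applies for all $t\ge0$. For the second, \eqref{lift} and \eqref{weight} with $\nu=\alpha=2$ bound the $H^k$ norm by $C\delta_0N^{k-s}(1+Nt)^{-2}$. Integration in time gives \eqref{vE}.
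\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:out}]
Let $v=\sum_{N\ge2}v_N$ and $\cE=\sum_{N\ge2}\cE_N$. Interpolation in \eqref{vE} gives $\|\cE_N\|_{L^1_tH^{s_c}_x}\lesssim\delta_0N^{s_c-1-s}$. By \eqref{vV} with $k=0$ and $k=3$,
$$
\|P_Mv_N\|_V\lesssim\min\{1,(N/M)^3\}\,\delta_0N^{-\gamma-s}.
$$
As $0\le s_c<3$, it follows that $\|v_N\|_{V_c}\lesssim\delta_0N^{s_c-\gamma-s}$; when $s_c=0$ this is just \eqref{vV}. These two bounds and \eqref{vZ} are summable in $N$, because $s>s_*$ and $\gamma<1$.

Finally, $v_N=e^{it\Delta}v_N(0)+\cD\cE_N$, and $\sum v_N(0)$ converges in $H^s$ to $\Lambda\Pi P_{\ge1}F$. Summing in $N$ and using \eqref{fplus} and \eqref{data} proves the proposition.
\end{proof}

\section{Estimates for compactly supported functions}

\begin{prop}\label{prop:g}
Let $\sigma\in\R$, and let $g$ be radial and supported in $|x|\le1$. Then
$$
\|g\|_{H^{\sigma+\frac{d-1}2}}\lesssim\|g\|_{\hat W^{\sigma,1}}.
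$$
\end{prop}

\begin{proof}
Put $A(\xi)=\langle\xi\rangle^\sigma|\hat g(\xi)|$. From $\hat g=\hat\chi_{\le2}*\hat g$ and $\langle\xi\rangle^\sigma\lesssim\langle\xi-\eta\rangle^{|\sigma|}\langle\eta\rangle^\sigma$ we get
$$
A(\xi)\lesssim\int\langle\xi-\eta\rangle^{-d}A(\eta)\,d\eta.
$$
Average this over the sphere $|\xi|=\rho$, on which $A$ is constant. A ball of radius $2^k$ contains a fraction $O((2^k/\rho)^{d-1})$ of that sphere. Summing over $k\ge0$, we see that the average of $\langle\xi-\eta\rangle^{-d}$ is $O(\langle\rho\rangle^{1-d})$, uniformly in $\eta$. Thus $\langle\xi\rangle^{d-1}A(\xi)\lesssim\|A\|_{L^1}$, and
$$
\|g\|_{H^{\sigma+\frac{d-1}2}}^2=\int\langle\xi\rangle^{d-1}A(\xi)^2\,d\xi\lesssim\|A\|_{L^1}^2.\qedhere
$$
\end{proof}

\section{Proof of the main theorem}

By \eqref{conj} and the symmetry $u(t)\mapsto\overline{u(-t)}$, we only need to treat $u_0=f_++g$ and $t\ge0$.

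\subsection{Working spaces and linear estimates}
Let $S'$ be the dual of $S$, and put
$$
X=(S\cap L^\infty_tL^2_x)_c,\qquad Y=Z\cap(S+V)_c,\qquad \cN=S'+L^1_tL^2_x.
$$
Lemma \ref{lem:str}, applied to each dyadic piece when $s_c>0$, gives
\begin{equation}\label{strX}
\|e^{it\Delta}\phi+\cD h\|_X\lesssim\|\phi\|_{H^{s_c}}+\|h\|_{\cN_c}.
\end{equation}
By Minkowski's inequality, $\|h\|_{\cN_c}\lesssim\|h\|_{L^1_tH^{s_c}_x}$.

\begin{lem}\label{lem:linear}
We have $\|\psi\|_S+\|\psi\|_Y\lesssim\|\psi\|_X$. Under the hypotheses of Theorem \ref{thm:main}, $u_0\in H^s$ and $u_L=e^{it\Delta}u_0$ satisfies $\|u_L\|_Y\lesssim\delta_0$.
\end{lem}

\begin{proof}
In the first claim only the $Z$ norm needs comment. Choose $\nu$ so that $(q,\nu)$ is admissible on $\R^d$; then $\frac d\nu-\frac{2d}q=s_c$. Since $q>\frac{2(d+1)}d$, interpolation gives $S\cap L^\infty_tL^2_x\subset L^q_tL^\nu_x$. This settles the case $s_c=0$. For $s_c>0$, the Littlewood--Paley, Minkowski and Bernstein inequalities give
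$$
\|\psi\|_Z^2\lesssim\sum_N\|P_N\psi\|_Z^2\lesssim\sum_NN^{2s_c}\|P_N\psi\|_{L^q_tL^\nu_x}^2\lesssim\|\psi\|_X^2.
$$

By Proposition \ref{prop:g}, $\|g\|_{H^{s_c}}\lesssim\delta_0$. By Proposition \ref{prop:out}, $u_0\in H^s$ and
$$
u_L=v+\big[e^{it\Delta}(\psi_0+g)-\cD\cE\big],\qquad \|v\|_Y\lesssim\delta_0.
$$
The bracket is $O(\delta_0)$ in $X$ by \eqref{strX}.
\end{proof}

\subsection{The nonlinear estimate}
If $u\in Z$, then $|u|^p\in L^{d+1}_tL^{(d+1)/2}_x$. H\"older's inequality therefore yields
\begin{equation}\label{holder}
\big\||u|^ph\big\|_{S'}\le\|u\|_Z^p\|h\|_S,\qquad \big\||u|^ph\big\|_{L^1_tL^2_x}\le\|u\|_Z^p\|h\|_V.
\end{equation}
Note also that $|h|\le|\tilde h|$ implies $\|h\|_\cN\le\|\tilde h\|_\cN$, as one sees by multiplying a decomposition of $\tilde h$ by $h/\tilde h$.

\begin{lem}\label{lem:nonlinear}
For $u\in Y$, we have $\|G(u)\|_{\cN_c}\lesssim\|u\|_Y^{p+1}$.
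\end{lem}

\begin{proof}
For $s_c=0$ this is \eqref{holder}. Let $s_c>0$. By \eqref{indices} we can choose a noninteger $a$ with $s_c<a<p$. For almost every $t$ we have $u(t)\in L^{q/2}$, and $\frac q2>p+1$. Hence $G(u)=\sum_MG_M$ in $L_x^{q/(2p+2)}$, with $G_M$ as in Lemma \ref{lem:chain}. Since $\cM$ is sublinear, \eqref{holder} and the maximal theorem give
$$
\big\|(\cM u)^p\,\cM P_Mu\big\|_\cN\lesssim\|u\|_Z^p\|P_Mu\|_{S+V}.
$$
For $M\ge N$ use the first bound of Lemma \ref{lem:chain} and the boundedness of $P_N$ on $\cN$. For $M<N$ use the second bound. We find
$$
N^{s_c}\|P_NG(u)\|_\cN\lesssim\|u\|_Z^p\sum_M\min\Big\{\Big(\frac NM\Big)^{s_c},\Big(\frac MN\Big)^{a-s_c}\Big\}M^{s_c}\|P_Mu\|_{S+V}.
$$
Both exponents are positive, so Young's inequality in $\ell^2$ completes the proof.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
We look for $u=u_L+\psi$, with $\psi$ a fixed point of
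$$
\Phi\psi=\cD G(u_L+\psi).
$$
Give the ball $\mathcal B=\{\|\psi\|_X\le\delta_0\}$ the metric of $S$. It is complete by Fatou's lemma. For $\psi\in\mathcal B$, \eqref{strX} and Lemmas \ref{lem:linear} and \ref{lem:nonlinear} give
$$
\|\Phi\psi\|_X\lesssim\|G(u_L+\psi)\|_{\cN_c}\lesssim\delta_0^{p+1}.
$$
Next, $|G(z)-G(\tilde z)|\lesssim(|z|^p+|\tilde z|^p)|z-\tilde z|$. So Lemma \ref{lem:str} and \eqref{holder} give
\begin{equation}\label{diff}
\|\Phi\psi-\Phi\tilde\psi\|_S\lesssim\big(\|u_L+\psi\|_Z^p+\|u_L+\tilde\psi\|_Z^p\big)\|\psi-\tilde\psi\|_S.
\end{equation}
On $\mathcal B$ the factor in parentheses is $O(\delta_0^p)$. For small $\delta_0$, $\Phi$ is thus a contraction of $\mathcal B$. Its fixed point gives a global solution $u\in Z$ with $u-u_L\in S$ and $G(u)\in\cN_c$.

If $\tilde u\in Z$ is another solution with $\tilde u-u_L\in S$, divide $\R^+$ into finitely many intervals on which $u$ and $\tilde u$ have small $Z$ norms. Applying \eqref{diff} on each of them in turn shows that $\tilde u=u$.

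It remains to prove continuity and scattering. We claim that $e^{-it\Delta}\psi(t)$ is continuous in $H^{s_c}$ and has a limit $\psi_+\in H^{s_c}$ as $t\to\infty$. For $s_c=0$ this is Lemma \ref{lem:str}. For $s_c>0$ that lemma applies to each $P_N\psi=\cD P_NG(u)$, and $\sum_NP_N\psi(t)$ converges in $H^{s_c}$ uniformly in $t$ because $\psi\in X$. This proves the claim.

Since $u_0\in H^s$ and $s\le s_c$, we conclude that $u\in C(\R^+;H^s)$. With $u_{0+}=u_0+\psi_+$,
$$
\|u(t)-e^{it\Delta}u_{0+}\|_{H^{s_c}}=\|e^{-it\Delta}\psi(t)-\psi_+\|_{H^{s_c}}\to0\qquad\text{as }t\to+\infty.
$$
The proof of Theorem \ref{thm:main} is complete. \qed

\end{document}
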